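\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\R{{\mathbb R}}
\def\l{\lambda}
\def\e{\varepsilon}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\B{{\mathcal B}}
\def\J{{\mathcal J}}
\def\re{\operatorname{Re}}
\def\<{\langle}
\def\>{\rangle}

\title{On sharp stability of the Dirac-Coulomb ground state and the monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the lowest eigenvalue of the Dirac operator with the Coulomb potential of a positive measure $\mu$ of mass $\nu<1$. Ammari-Qiu proved recently that it is at least $\gamma=\sqrt{1-\nu^2}$. We solve the associated stability problem: the deficit is comparable, from above and from below, to $\iint\min(|x-y|,1)^{2\gamma}d\mu\,d\mu$. We then prove the monotonicity conjecture of Esteban-Lewin-S\'er\'e for dilations in two situations: for all measures near the united atom, and at all distances for a molecule whose charges, except possibly one, are small. In particular, the electronic curve of a diatomic molecule is strictly increasing as soon as one of the two charges is small.
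\end{abstract}

\maketitle

\section{Introduction}

The uncertainty principle prevents an electron from falling into a nucleus. In the relativistic theory the balance is critical, because the Dirac operator and the Coulomb potential have the same homogeneity. Questions about the shape of the nucleus thus lead to sharp inequalities with two unknowns, the wave function and the charge distribution.

Such inequalities often compare a bilinear form with a product of two positive quadratic forms. By homogeneity, they can be {\it linearized}:
$$|b(u,v)|^2\le H(u)U(v)\quad\forall\,u,v\qquad\Longleftrightarrow\qquad 2|b(u,v)|\le H(u)+U(v)\quad\forall\,u,v.$$
Developing an observation used in \cite{CFL,H}, Huang-Ye \cite{HY} showed that the sum is also the convenient form for the stability of Heisenberg type inequalities. Its deficit is additive over spherical harmonics, and each term can be handled by completing a square. We study an analogous stability problem, and our linearized deficit is also additive, but over {\it pairs of points of the nucleus}.

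\medskip
Let $D_0=\alpha\cdot p+\beta$ act in $L^2(\R^3,\mathbb C^4)$, where $p=-i\nabla$, $\sigma_j$ are the Pauli matrices, and
$$\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad \beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
For a measure $\mu\ge0$ of mass $\nu\in(0,1)$, denote
$$V_\mu=\mu*|x|^{-1},\qquad \gamma=\sqrt{1-\nu^2}.$$
By \cite[Theorems 1, 3, 4]{ELS1}, $D_0-V_\mu$ has a unique self-adjoint extension with domain in $H^{1/2}$. Its spectrum in $(-1,1)$ is discrete and nonempty, and $\l\in(-1,1)$ is an eigenvalue if and only if $1$ is an eigenvalue of $\sqrt{V_\mu}(D_0-\l)^{-1}\sqrt{V_\mu}$. We write $\l_1(\mu)$ for the lowest eigenvalue in $(-1,1)$.

Esteban-Lewin-S\'er\'e \cite{ELS2} conjectured that the point charge minimizes $\l_1$; the case of two nuclei goes back to \cite{K,BH}. This was proved very recently by Ammari-Qiu \cite{AQ}, even for $\nu=1$.

\smallskip\noindent
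{\bf Theorem A.} {\sl There holds $\l_1(\mu)\ge\gamma$, with equality only for a point charge. Moreover, for $0\le\l<1$ and $a,b\in\R^3$,
\begin{equation}\label{AQ}
\big\||x-a|^{-1/2}(D_0-\l)^{-1}|x-b|^{-1/2}\big\|\le(1-\l^2)^{-1/2},
\end{equation}
and the inequality is strict if $a\ne b$.}

\smallskip
Our first problem is the st, that is, to measure the deficit $\l_1(\mu)-\gamma$ by a distance from $\mu$ to the point charges. For the stability of radial nuclei, physicists know that a small radius $d$ shifts the level by a multiple of $d^{2\gamma}$, see \cite{S}. For several point nuclei merging together, the convergence $\l_1\to\gamma$ is given in \cite{ELS1,ELS3} without a rate. We obtain the exact order for every measure.

\begin{thm}\label{T1}
For each $\nu\in(0,1)$ there is $C_\nu$ such that every measure $\mu\ge0$ of mass $\nu$ satisfies
$$C_\nu^{-1}\big(\l_1(\mu)-\gamma\big)\le\iint\min\big(|x-y|,1\big)^{2\gamma}d\mu(x)d\mu(y)\le C_\nu\big(\l_1(\mu)-\gamma\big).$$
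\end{thm}

As the estimate is two-sided, neither the exponent nor the distance can be improved. The proof does not use the strictness of \eqref{AQ}. The gain comes from the fact that one wave function must be almost optimal for most pairs $(a,b)$ simultaneously.

\medskip
Our second problem is the monotonicity. The nonrelativistic answer is due to Lieb-Simon \cite{LS} and Lieb \cite{L}.

\smallskip\noindent
{\bf Theorem B.} {\sl The lowest eigenvalue of $-\frac12\Delta-V_\mu$ does not increase when $\mu$ is replaced by its image $f_*\mu$ under a contraction $f$ of $\R^3$.}

\smallskip
Motivated by computations for two nuclei, Esteban-Lewin-S\'er\'e \cite[Conjecture 3]{ELS3} conjectured that $\l_1(f_*\mu)\le\l_1(\mu)$. They noted that this holds for radial measures and radial contractions, and Theorem A is the case of a constant map. The Dirac resolvent does not preserve positivity, and we know of no proof in the literature that even a diatomic curve is monotone. Theorem \ref{T1} gives at once the conjecture up to a constant.

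\begin{cor}
For every contraction $f$, we have $\l_1(f_*\mu)-\gamma\le C_\nu^2(\l_1(\mu)-\gamma)$. If the support of $\mu$ has diameter at most $1$ and ${\rm Lip}(f)\le C_\nu^{-1/\gamma}$, then $\l_1(f_*\mu)\le\l_1(\mu)$.
\end{cor}

For dilations we can remove the constant. Let $\mu_t$ be the image of $\mu$ under $x\mapsto tx$. The function $\l(t)=\l_1(\mu_t)$ is continuous and has one-sided derivatives (see section 4); $\l'(t)$ stands for either of them.

\begin{thm}\label{T2}
Given $\nu_0<1$ and $\eta>0$, there is $\varrho>0$ with the following property. If $\mu$ has mass $\nu\le\nu_0$, is not a point charge, and $\nu t\,{\rm diam}({\rm supp}\,\mu)\le\varrho$, then
$$\Big|\frac{t\l'(t)}{\l(t)-\gamma}-2\gamma\Big|\le\eta.$$
In particular, $\l(t)$ is strictly increasing in this range if $\eta<2\sqrt{1-\nu_0^2}$.
\end{thm}

\begin{thm}\label{T3}
Fix $\nu_0<1$ and distinct points $z_1,\dots,z_M\in\R^3$, $M\ge2$. There is $c>0$ such that, for $\mu=\sum\nu_j\delta_{z_j}$ with $\nu_j>0$ and $\nu=\sum\nu_j\le\nu_0$,
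$$\l'(t)>0\quad\mbox{whenever}\quad\min\big\{t,\ t^{-1},\ \nu-\max_j\nu_j\big\}\le c.$$
In particular, $\l(t)$ is strictly increasing on the whole of $(0,\infty)$ if $\nu-\max_j\nu_j\le c$.
\end{thm}

For $M=2$, this proves the monotonicity conjecture whenever $\nu\le\nu_0$ and one of the two charges is small. For the other charges with $\nu\le\nu_0$, it leaves only a compact range of distances. We do not settle that range, and our constants are not explicit.

Section 2 contains the linearized inequalities and a compactness lemma. Theorem \ref{T1} is proved in section 3, and Theorems \ref{T2}-\ref{T3} in section 4.

\section{Preliminaries}

We write $r_a=|x-a|$, $r=r_0$, $V_a=1/r_a$, $G=(1+p^2)^{-1}$ and $\|\Psi\|_{(a)}^2=\int V_a|\Psi|^2dx$. Kato's inequality and its dual form read
\begin{equation}\label{Kato}
\|\Psi\|_{(a)}^2\le\frac\pi2\|\Psi\|_{H^{1/2}}^2,\qquad\|F\|_{H^{-1/2}}^2\le\frac\pi2\int r_a|F|^2dx.
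\end{equation}
Since $G^{1/2}V_0^{1/2}$ is compact in $L^2$, the operator $V_a:H^{1/2}\to H^{-1}$ is compact, and norm continuous in $a$.

For $\l\in[0,1]$ we always set $k=\sqrt{1-\l^2}$, and
\begin{equation}\label{R}
R=R_\l=(k\alpha\cdot p+\beta+\l)G=kR_0+\big((1-k)\beta+\l\big)G.
\end{equation}
For $\l<1$, this is $k^2(D_0-\l)^{-1}$ in the variable $kx$, and
$$R^{-1}=k^{-1}\alpha\cdot p+B,\qquad B=k^{-2}(\beta-\l).$$
The map $\l\mapsto R_\l$ is norm continuous from $H^s$ to $H^{s+1}$ up to $\l=1$, the nonrelativistic limit.

\subsection{The linearized two-center inequality}
The next statement is the linearized form of \eqref{AQ}, so it is due to \cite{AQ}. The reduction to two centers and the use of spheroidal coordinates also appear there. We include a short proof which, as in \cite{HY}, combines linearization with Hardy inequalities. It uses hypergeometric weights and treats all separations at once.

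\begin{prop}\label{P}
For $\l\in[0,1]$ and $a,b\in\R^3$, there holds
$$2|\<F,RH\>|\le\int r_a|F|^2dx+\int r_b|H|^2dx.$$
\end{prop}

By continuity, we may assume $\l<1$ and $a\neq b$. For $s\ge1$, define
$$f_\pm(s)={_2F_1}\Big(1-\l,1+\l;\frac{3\mp1}2;\frac{1-s}2\Big),\qquad h_\pm=-(s^2-1)\frac{f_\pm'}{f_\pm}.$$

\begin{lem}\label{hyp}
We have $f_\pm>0$ and $0\le h_-\le h_+\le s-1$. Moreover, for $|\tau|\le1$,
$$(s-\tau-h_+)(s+\tau-h_-)\ge\l^2(s^2-\tau^2).$$
\end{lem}

\noindent{\sl Proof.}
The contiguous relations give $((s+1)f_+)'=\l^2f_-$ and $((s-1)f_-)'=f_+$, with $f_\pm(1)=1$. Integrating them, we see that $f_\pm$ never vanish. They also yield
\begin{equation}\label{ode}
\big((s\pm1)(s^2-1)f_\pm'\big)'=-k^2(s\pm1)f_\pm,
\end{equation}
so $f_\pm'\le0$. Next, $\big((s+1)(s^2-1)(f_+f_-'-f_-f_+')\big)'=-2(s+1)f_+f_-'\ge0$, hence $h_-\le h_+$. Finally, set
$$q_+=s-1-h_+=\l^2(s-1)\frac{f_-}{f_+}\ge0,\qquad q_-=s+1-h_-=(s+1)\frac{f_+}{f_-}.$$
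Then $q_+q_-=\l^2(s^2-1)$ and $q_--q_+\ge2$. Therefore
$$(q_++1-\tau)(q_--1+\tau)\ge\l^2(s^2-1)+1-\tau^2\ge\l^2(s^2-\tau^2).\eqno\qed$$

\begin{lem}\label{UP}
Let $L=1+\sigma\cdot\nabla$ and $Q_{ab}(\varphi)=\int r_a|L\varphi|^2dx-k^2\|\varphi\|_{(b)}^2$. For Schwartz functions $\varphi,\psi$ with values in $\mathbb C^2$,
$$Q_{ab}(\varphi)+Q_{ba}(\psi)\ge4\l|\<\varphi,\psi\>|.$$
\end{lem}

\noindent{\sl Proof.}
After a similarity, $a=-e_3$, $b=e_3$, $L=c+\sigma\cdot\nabla$ with $c>0$, and the right hand side is multiplied by $c$. A line has zero capacity, so we may take $\varphi,\psi$ compactly supported away from the axis. In spherical coordinates $(r_a,\vartheta,\phi)$ about $a$, write
$$\varphi=\sum_{m\in\mathbb Z+\frac12}\varphi_m,\qquad\varphi_m=e^{im\phi}e^{-i\phi\sigma_3/2}e^{-i\vartheta\sigma_2/2}\binom{u_{m,1}}{u_{m,-1}},$$
where $u_{m,j}$ depends on $(r_a,\vartheta)$. In this frame $r_aL$ acts as
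$$\begin{pmatrix}X&-Y^*\\Y&X^*\end{pmatrix},\qquad X=r_a\partial_{r_a}+1+cr_a,\quad Y=\partial_\vartheta-\frac{m-\frac12\cos\vartheta}{\sin\vartheta},$$
the adjoints being taken in $L^2(dx/r_a)$. As $X$ and $Y$ act on different variables, the cross terms cancel. Integrating by parts, $\int r_a|L\varphi|^2$ is the sum over $m$ and $j=\pm1$ of
\begin{equation}\label{mode}
\int r_a|\nabla u|^2+\Big[\frac{(m-\frac j2\cos\vartheta)^2}{r_a\sin^2\vartheta}-\frac1{2r_a}+c^2r_a-jc\Big]|u|^2\,dx,\qquad u=u_{m,j}.
\end{equation}
Let $\varsigma={\rm sgn}\,m$ and $\kappa=j\varsigma$. We use $|m-\frac j2\cos\vartheta|\ge\frac12(1-\kappa\cos\vartheta)$ and substitute $u=v\sqrt{1+\kappa\cos\vartheta}$. Then \eqref{mode} is at least
$$\int\omega|\nabla v|^2+(c^2r_a-jc)|u|^2\,dx,\qquad\omega=r_a(1+\kappa\cos\vartheta).$$
In the coordinates $s=\frac12(r_a+r_b)$, $\tau=\frac12(r_a-r_b)$, we have $\omega=(s+\kappa)(1+\kappa\tau)$ and $\nabla s\cdot\nabla r_a=|\nabla s|^2=(s^2-1)/(r_ar_b)$. For $\Theta=f_\kappa(s)e^{-cr_a}$, equation \eqref{ode} gives
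$$-\frac{{\rm div}(\omega\nabla\Theta)}{\omega\Theta}=\frac{k^2-2ch_\kappa}{r_ar_b}+\frac{3c}{r_a}-c^2.$$
Expanding $\int\omega|\nabla v-v\nabla\Theta/\Theta|^2\ge0$, we find that $u$ contributes to $Q_{ab}(\varphi)$ at least $c\int(3-j-2h_\kappa/r_b)|u|^2$. Since $0\le h_\pm\le s-1\le r_b$, it follows that
$$Q_{ab}(\varphi)\ge2c\sum_m\int\Big(1-\frac{h_\varsigma}{r_b}\Big)|\varphi_m|^2,\qquad Q_{ba}(\psi)\ge2c\sum_m\int\Big(1-\frac{h_{-\varsigma}}{r_a}\Big)|\psi_m|^2.$$
The second estimate comes from the first by a half turn, which exchanges $a,b$ and changes the sign of $m$. By Lemma \ref{hyp} with $\pm\tau$, the product of the two nonnegative weights is at least $\l^2$. \qed

\medskip\noindent{\sl Proof of Proposition \ref{P}.}
Take $F=(F_1,F_2)$ and $H$ in $C_c^\infty$. Set $F^\pm=\sqrt{1+\l}F_1\pm i\sqrt{1-\l}F_2$, and define $H^\pm$ likewise. Let $\varphi=L^{-1}F^+$ and $\psi=L^{-1}H^+$. From $L^{-1}=(1-\sigma\cdot\nabla)G$ and $L+L^*=2$, we get
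\begin{align*}
2\re\<F,RH\>&=\re\<F^-,\psi\>+\re\<H^-,\varphi\>\\
&=\re\<F^--\l F^+,\psi\>+\re\<H^--\l H^+,\varphi\>+2\l\re\<\varphi,\psi\>.
\end{align*}
The first term is at most $\frac1{2k^2}\int r_a|F^--\l F^+|^2+\frac{k^2}2\|\psi\|_{(a)}^2$. The second is treated in the same way with $b$, and the third by Lemma \ref{UP}. We conclude by $|F^--\l F^+|^2+k^2|F^+|^2=2k^2|F|^2$ and density. \qed

\subsection{The deficit of a measure}
Define the linearized deficit
$$\E_{ab}(\Psi)=\frac12\|\Psi\|_{(a)}^2+\frac12\|\Psi\|_{(b)}^2-\re\<V_a\Psi,RV_b\Psi\>.$$
Proposition \ref{P} gives $\|RV_b\Psi\|_{(a)}\le\|\Psi\|_{(b)}$. Completing the square, and then integrating over the pairs, we have for $V=V_\mu$
\begin{gather}
\E_{ab}(\Psi)\ge\frac12\|\Psi-RV_b\Psi\|_{(a)}^2,\label{sq}\\
\iint\E_{ab}(\Psi)\,d\mu(a)d\mu(b)=\mu(\R^3)\<\Psi,V\Psi\>-\<V\Psi,RV\Psi\>.\label{add}
\end{gather}

For a probability measure $\mu$, let
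$$N_\l(\mu)=\sup{\rm spec}\big(\sqrt VR_\l\sqrt V\big)=\sup_g\frac{\<g,R_\l g\>}{\int|g|^2/V}.$$
Proposition \ref{P} shows in the same way that $\|\sqrt VR_\l\sqrt V\|\le1$. The last term of \eqref{R} contributes a compact operator, so the essential spectrum lies in $[-k,k]$. Hence, if $N=N_\l(\mu)>k$, there is a nonzero $\Psi\in H^{1/2}$ with
\begin{equation}\label{eq}
N\Psi=RV\Psi.
\end{equation}

Now let $\mu$ have mass $\nu<1$, and put $\tilde\mu=\mu_k/\nu$. The operator $\sqrt{V_\mu}(D_0-\l)^{-1}\sqrt{V_\mu}$ is continuous and strictly increasing in $\l\in(-1,1)$. For $\l\ge0$ it is unitarily equivalent to $\frac\nu k\sqrt{V_{\tilde\mu}}R_\l\sqrt{V_{\tilde\mu}}$. So $\l_1(\mu)$ is the value at which the top of its spectrum crosses $1$. This means that $\l_1(\mu)\ge\gamma$ and, for $\l\in(0,1)$,
\begin{equation}\label{BS}
\l_1(\mu)\le\l\iff N_\l(\tilde\mu)\ge k/\nu,\qquad\mbox{with equality for }\l=\l_1(\mu).
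\end{equation}
In the variable $kx$, the ground states of $D_0-V_\mu$ solve \eqref{eq} for $\tilde\mu$, with $N=k/\nu$.

For $0<\l\le1$, the classical ground states of the point charge \cite{T} show that the solutions of $\Psi=RV_0\Psi$ in $H^{1/2}$ form the space
$$E=\Big\{r^{\l-1}e^{-r}\Big(\xi,\ i\sqrt{\tfrac{1-\l}{1+\l}}\ \frac{\sigma\cdot x}r\,\xi\Big),\ \xi\in\mathbb C^2\Big\}.$$
Denote by $P_y$ the projection onto $E(\cdot-y)$ which is orthogonal for $\|\cdot\|_{(y)}$.

\subsection{A compactness lemma}
Several proofs below use sequences. We omit the index and pass to subsequences freely, and we mark limits by $\infty$.

If $\mu$ is a probability measure and $N-k\ge c>0$, then
\begin{equation}\label{ell}
\|\Phi\|_{H^{1/2}}\le C\big(\|(N-RV)\Phi\|_{H^{1/2}}+\|V\Phi\|_{H^{-1}}\big).
\end{equation}
Indeed, put $F=(N-kR_0V)\Phi$. Since $\|\sqrt VR_0\sqrt V\|\le1$, we have $(N-k)\|\sqrt V\Phi\|_2\le\|\sqrt VF\|_2$. Then \eqref{Kato} gives $\|\Phi\|_{H^{1/2}}\le C\|F\|_{H^{1/2}}$, and \eqref{ell} follows from \eqref{R}.

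\begin{lem}\label{comp}
Consider sequences $\l\to\l_\infty\in(0,1]$, $N\to N_\infty>k_\infty$, probability measures $\mu$, and finitely many points $y_j$ whose mutual distances tend to infinity. Assume that $\mu$, recentered at $y_j$, converges vaguely to $\theta_j^\infty\delta_0$, where $\sum\theta_j^\infty=1$ and $\theta_j^\infty\le N_\infty$. Let $\J=\{j:\theta_j^\infty=N_\infty\}$.
\begin{itemize}
\item[(i)] If $\Phi$ is bounded in $H^{1/2}$, $(N-RV)\Phi\to0$ in $L^2$, and $\|P_{y_j}\Phi\|_{(y_j)}\to0$ for $j\in\J$, then $V\Phi\to0$ in $H^{-1}$.
\item[(ii)] For large indices and all $\Phi\in H^{1/2}$,
$$\|\Phi\|_{H^{1/2}}\le C\|(N-RV)\Phi\|_{H^{1/2}}+C\sum_{j\in\J}\|P_{y_j}\Phi\|_{(y_j)}.$$
\end{itemize}
\end{lem}

\noindent{\sl Proof.}
Let $\Phi^j$ be a weak limit of $\Phi(\cdot+y_j)$. For a test function $\zeta$, the function $a\mapsto\<\zeta,V_a\Phi(\cdot+y_j)\>$ converges locally uniformly and is $O(1/|a|)$ at infinity. So we can pass to the limit and get $N_\infty\Phi^j=\theta_j^\infty R_{\l_\infty}V_0\Phi^j$. If $j\notin\J$, Proposition \ref{P} gives $\Phi^j=0$. If $j\in\J$, then $\Phi^j$ belongs to $E$ and is orthogonal to $E$, so again $\Phi^j=0$.

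By compactness, $\|V_a\Phi\|_{H^{-1}}\to0$ uniformly for $a\in\bigcup B(y_j,1)$. These balls carry asymptotically all the mass, which proves (i). Part (ii) follows by contradiction from (i) and \eqref{ell}. \qed

\section{Sharp stability for the point nucleus}

In this section $\mu$ is a probability measure, unless stated otherwise. Denote
$$[b]=\min(|b|,1),\qquad\D=\D_\l(\mu)=\iint[a-b]^{2\l}d\mu\,d\mu,\qquad\e=1-N_\l(\mu).$$
For any choice of the origin, $\D\le4\int[b]^{2\l}d\mu$.

\subsection{Expansion around a point charge}
Let $W_b=V_0-V_b$ and $W=V_0-V=\int W_b\,d\mu(b)$. Take $\Psi_0\in E$ with $\|\Psi_0\|_{(0)}=1$. Its density is radial, so by Newton's theorem
\begin{equation}\label{w}
w:=\<\Psi_0,W\Psi_0\>=\int d\mu(b)\int_{r<|b|}\Big(\frac1r-\frac1{|b|}\Big)|\Psi_0|^2dx\asymp\int[b]^{2\l}d\mu,
\end{equation}
uniformly for $\l$ away from $0$. The test function $g=V\Psi_0$ has the quotient $(1-2w+\<W\Psi_0,RW\Psi_0\>)/(1-w)$. Distinguishing $w\le\frac12$ from $w>\frac12$, we get
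\begin{equation}\label{up}
\e\le2w+C\|W\Psi_0\|_{H^{-1/2}}^2.
\end{equation}
Notice that
\begin{equation}\label{Wb}
|W_b|\le V_b\ \mbox{ if }r_b<\tfrac{|b|}2,\qquad|W_b|\le4\min\Big(\frac1r,\frac{|b|}{r^2}\Big)\ \mbox{ otherwise}.
\end{equation}
Apply \eqref{Kato} with center $b$ in the first region and center $0$ in the second. For $\l$ in a compact subset of $(0,1)$, this gives
\begin{equation}\label{W}
\|W\Psi_0\|_{H^{-1/2}}\le C\int[b]^\l d\mu.
\end{equation}

Suppose now that $\mu\to\delta_0$, $\e\to0$ and $\l\to\l_\infty\in(0,1]$. By Lemma \ref{comp} (ii), a solution of \eqref{eq} has $P_0\Psi\ne0$. We normalize it as
$$\Psi=\Psi_0+\Phi,\qquad\Psi_0\in E,\quad\|\Psi_0\|_{(0)}=1,\quad P_0\Phi=0.$$
Then $(N-RV)\Phi=\e\Psi_0-RW\Psi_0$. Using Lemma \ref{comp} (ii), and pairing \eqref{eq} with $V_0\Psi_0$, we obtain
\begin{equation}\label{exp}
\|\Phi\|_{H^{1/2}}\le C\big(\e+\|RW\Psi_0\|_{H^{1/2}}\big),\qquad\e=w+\<W\Psi_0,\Phi\>.
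\end{equation}
In general the last term has the same order as $w$, and no sign. This is why perturbation theory alone does not give the lower bound.

\subsection{The two-sided estimate}
\begin{prop}\label{main}
Uniformly for $\l$ in a compact subset of $(0,1)$ and for probability measures $\mu$, there holds $1-N_\l(\mu)\asymp\D_\l(\mu)$.
\end{prop}

\noindent{\sl Proof.}
Let $\D'=\iint[a-b]^\l d\mu\,d\mu\le\D^{1/2}$. By averaging with respect to $\mu$, the origin can be chosen so that
\begin{equation}\label{origin}
\int[b]^{2\l}d\mu\le2\D,\qquad\int[b]^\l d\mu\le2\D'.
\end{equation}
Then \eqref{w}, \eqref{up} and \eqref{W} give $\e\le C\D$. For the converse, assume that $\e/\D\to0$ along a sequence with $\l\to\l_\infty\in(0,1)$. Then $N\to1>k_\infty$, and \eqref{eq} has a solution $\Psi$.

\smallskip
{\it Step 1: $\D\to0$.} Take $\|\Psi\|_{H^{1/2}}=1$. By \eqref{ell}, $\|V\Psi\|_{H^{-1}}\ge c$, so $\|V_a\Psi\|_{H^{-1}}\ge c$ for some $a$. Translate $a$ to the origin. Then $\Psi\rightharpoonup\Psi_\infty\ne0$, and $\mu\to\mu_\infty$ vaguely. As in Lemma \ref{comp}, $\Psi_\infty=RV_{\mu_\infty}\Psi_\infty$. By \eqref{add},
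$$0\le\iint\E_{ab}(\Psi_\infty)\,d\mu_\infty d\mu_\infty=\big(\mu_\infty(\R^3)-1\big)\<\Psi_\infty,V_{\mu_\infty}\Psi_\infty\>.$$
So $\mu_\infty$ has mass $1$, and \eqref{sq} gives $\Psi_\infty=RV_b\Psi_\infty$ for $\mu_\infty$-a.e.\ $b$. Since $R$ is injective, $V_a\Psi_\infty=V_b\Psi_\infty$ for a.e.\ pair $(a,b)$, which forces $a=b$. Thus $\mu_\infty$ is a point mass and $\D\to0$.

\smallskip
{\it Step 2: $\D\le C\D'^2$.} Return to the origin \eqref{origin}, so that $\mu\to\delta_0$, and write $\Psi=\Psi_0+\Phi$ as above. Define $\delta$ by $\delta^{2\l}=\D$. From \eqref{W} and \eqref{exp},
$$\|\Phi\|_{H^{1/2}}\le C(\e+\D')\le C\delta^\l,\qquad c\D\le w\le\e+C\D'(\e+\D').$$
As $\e=o(\D)$, the claim follows.

\smallskip
{\it Step 3: $\D'=o(\D^{1/2})$.} Put $\Psi^b=RV_b\Psi$. By \eqref{eq}, \eqref{sq} and \eqref{add},
$$\int d\mu(b)\int V|\Psi-\Psi^b|^2dx\le2\e\<\Psi,V\Psi\>\le C\e.$$
Fix $\Lambda\ge1$, and a much larger number $\Lambda'$ to be chosen. Let $\ell=\Lambda'\delta\to0$ and $A=\{\ell<r<2\ell\}$. By \eqref{origin}, $\mu(B_\ell)\ge\frac12$, hence $V\ge1/(6\ell)$ on $A$. Therefore
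\begin{equation}\label{close}
\iint\|\Psi^b-\Psi^a\|_{L^2(A)}^2d\mu\,d\mu\le C\ell\e.
\end{equation}

Let $a\ne b$ lie in $B_{\Lambda\delta}$ and $e=(b-a)/|b-a|$. Fix $0\le\chi\in C_c^\infty(1,2)$, $\chi\not\equiv0$, and test the equation $R^{-1}(\Psi^b-\Psi^a)=(V_b-V_a)\Psi$ with
$$\zeta=\chi\Big(\frac r\ell\Big)\frac{e\cdot x}r\,\Psi_0.$$
On $A$ we have $V_b-V_a=|a-b|\big(e\cdot x/r^3+O(\Lambda\delta/\ell^3)\big)$. Moreover,
$$\|\Psi_0\|_{L^2(A)}\asymp\ell^{\l+\frac12},\qquad\|\Phi\|_{L^2(A)}\le C\ell^{\frac12}\delta^\l,\qquad\|R^{-1}\zeta\|_2\le C\ell^{\l-\frac12}.$$
It follows that
$$|a-b|\,\ell^{2\l-1}\Big(c-C\frac\Lambda{\Lambda'}-C\Lambda'^{-\l}\Big)\le C\ell^{\l-\frac12}\|\Psi^b-\Psi^a\|_{L^2(A)},$$
with $c,C$ independent of $\Lambda,\Lambda'$. Fix $\Lambda'$ so that the bracket exceeds $c/2$. Then \eqref{close} gives
$$\iint_{B_{\Lambda\delta}\times B_{\Lambda\delta}}|a-b|^2d\mu\,d\mu\le C\ell^{2-2\l}\e=C\Lambda'^{\,2-2\l}\delta^2\frac\e\D=o(\delta^2).$$
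By H\"older's inequality, these pairs contribute $o(\delta^\l)$ to $\D'$. The other pairs have mass at most $4\Lambda^{-2\l}$ by \eqref{origin}, so they contribute at most $2\Lambda^{-\l}\D^{1/2}$. Since $\Lambda$ is arbitrary, $\D'=o(\D^{1/2})$. This contradicts Step 2. \qed

\medskip\noindent{\sl Proof of Theorem \ref{T1}.}
Let $\mu$ have mass $\nu$, and write $\D_\l=\D_\l(\mu/\nu)\le1$. For $\l\in I=[\gamma,\frac{1+\gamma}2]$, we have $1-k/\nu\asymp\l-\gamma$. By Proposition \ref{main}, we also have $1-N_\l(\tilde\mu)\asymp\D_\l\le\D_\gamma$.

Take $\l=\gamma+C\D_\gamma$ with $C$ large. If $\l\in I$, then \eqref{BS} gives $\l_1(\mu)\le\l$. Otherwise $\D_\gamma$ is bounded below. In both cases $\l_1(\mu)-\gamma\le C\D_\gamma$.

For the lower bound, we may assume $\l=\l_1(\mu)\in I$ and $\D_\gamma>0$. By \eqref{BS}, Jensen's inequality and the upper bound,
$$\l-\gamma\ge c\D_\l\ge c\D_\gamma^{\l/\gamma}\ge c\D_\gamma^{1+C\D_\gamma/\gamma}\ge c'\D_\gamma.\eqno\qed$$

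\section{Monotonicity under dilations}

The operator $D_0-V_{\mu_t}$ is unitarily equivalent to $t^{-1}(\alpha\cdot p+t\beta-V_\mu)$, which depends analytically on $t$. By Rellich's perturbation theory, $\l(t)$ is continuous, and each one-sided derivative satisfies $t\l'(t)=\<\Psi,(\beta-\l)\Psi\>/\|\Psi\|_2^2$ for some ground state $\Psi$.

We work in the variable $kx$, with $\l=\l(t)$, and from now on $\mu$ denotes the probability measure $\mu_{kt}/\nu$. Then $\Psi$ solves \eqref{eq} with $N=N_\l(\mu)=k/\nu$, and
\begin{equation}\label{HF}
t\l'(t)=\frac{k^2\B(\Psi)}{\|\Psi\|_2^2},\qquad\B(\Psi,\Psi')=\<\Psi,B\Psi'\>,\quad\B(\Psi)=\B(\Psi,\Psi).
\end{equation}
Throughout, $\l\ge\sqrt{1-\nu_0^2}$ and $N-k\ge(1-\nu_0)N$.

We need two algebraic facts, both uniform as $\l\to1$. Firstly,
\begin{equation}\label{RBR}
RBR=\big[(\beta+\l)(1-p^2)+2k\alpha\cdot p\big]G^2,\qquad\mbox{so}\quad|\B(Rg)|\le C\|g\|_{H^{-1}}^2.
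\end{equation}
Secondly, for $\Psi_0\in E$, the explicit formula gives $\B(\Psi_0)=0$, $\|\Psi_0\|_2^2=\l\|\Psi_0\|_{(0)}^2$ and $(R^{-1}-V_0)(r\Psi_0)=B\Psi_0$. Hence, for any constant $c$,
\begin{equation}\label{lin}
N\B(\Psi_0,\Psi)=\<(r-c)\Psi_0,(V-NV_0)\Psi\>.
\end{equation}

\subsection{Near the united atom}
\begin{lem}\label{center}
Let $\l\in[\l_0,1]$ with $\l_0>0$, and let ${\rm supp}\,\mu$ have diameter $\varrho\in(0,\frac12]$. The origin can be chosen in the convex hull of the support so that, for $\Psi_0\in E$ with $\|\Psi_0\|_{(0)}=1$,
$$\int|b|^{2\l}d\mu\le\D,\qquad\|W\Psi_0\|_{H^{-1/2}}\le C\D^{1/2},\qquad\|rW\Psi_0\|_2\le C\varrho^{1/4}\D^{1/2},$$
where $C$ depends only on $\l_0$.
\end{lem}

\noindent{\sl Proof.}
For $\l\le\frac34$, choose the origin in the support by averaging. The second estimate is then \eqref{W}. By \eqref{Wb} and $\min(1,|b|/r)\le(|b|/r)^{\l+1/4}$, we have $\|rW_b\Psi_0\|_2\le C|b|^{\l+1/4}$, which gives the third.

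For $\l>\frac34$, take the barycenter as origin; the first estimate is Jensen's inequality. Let $\delta^{2\l}=\int|b|^{2\l}d\mu$ and $\bar b=\max(|b|,\delta)$. Since $\int b\,d\mu=0$, we can write
$$W=\int\widetilde W_b\,d\mu(b),\qquad\widetilde W_b=W_b+\frac{b\cdot x}{r^3}1_{\{r>\delta\}}.$$
If $r_b<|b|/2$, then $|\widetilde W_b|\le3V_b$. Elsewhere, $|\widetilde W_b|\le C\bar b^{3/2}r^{-1}(r+\delta)^{-3/2}$; this follows from \eqref{Wb} for $r\le2\bar b$, and from Taylor's formula for $r>2\bar b$. Using \eqref{Kato} as before, we get
\begin{align*}
\|\widetilde W_b\Psi_0\|_{H^{-1/2}}&\le C\big(|b|^\l+\bar b^{3/2}\delta^{\l-3/2}\big),\\
\|r\widetilde W_b\Psi_0\|_2&\le C\big(|b|^{\l+1/2}+\bar b^{3/2}\delta^{\l-5/4}\big).
\end{align*}
As $2\l\ge\frac32$, we have $\int\bar b^{3/2}d\mu\le2\delta^{3/2}$. Integration in $b$ completes the proof. \qed

\medskip\noindent{\sl Proof of Theorem \ref{T2}.}
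Since $k\le\nu$, it suffices to consider a sequence for which ${\rm diam}({\rm supp}\,\mu)\to0$ and $\l\to\l_\infty\in(0,1]$. Choose the origin by Lemma \ref{center}. By \eqref{w} and \eqref{up}, $w\asymp\D$ and $\e\le C\D\to0$. So we can write $\Psi=\Psi_0+\Phi$, and \eqref{exp} gives $\|\Phi\|_{H^{1/2}}\le C\D^{1/2}$. By Hardy's inequality,
$$\|W\Psi_0\|_{H^{-1}}\le2\|rW\Psi_0\|_2=o(\D^{1/2}).$$

We claim that $\e\ge c\D$. If $\l_\infty<1$, this is Proposition \ref{main}. If $\l_\infty=1$, then by \eqref{R},
$$\|RW\Psi_0\|_{H^{1/2}}\le Ck\|W\Psi_0\|_{H^{-1/2}}+C\|W\Psi_0\|_{H^{-1}}=o(\D^{1/2}),$$
and \eqref{exp} yields $\e=w+o(\D)$.

Next, Lemma \ref{comp} (i) applies to $\Phi/\D^{1/2}$ and gives $\|V\Phi\|_{H^{-1}}=o(\D^{1/2})$. We have $N\Phi=R(V\Phi-W\Psi_0+\e V_0\Psi_0)$. Hence $\|\Phi\|_2=o(\D^{1/2})$, and $\B(\Phi)=o(\D)$ by \eqref{RBR}. Newton's theorem gives $\<r\Psi_0,W\Psi_0\>=O(\int|b|^{2\l+1}d\mu)=o(\D)$. Therefore \eqref{lin} with $c=0$ reads
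$$N\B(\Psi_0,\Psi)=\e\<\Psi_0,\Psi\>-\<rW\Psi_0,\Psi_0+\Phi\>=\l\e+o(\D).$$
Consequently $\B(\Psi)=2\re\B(\Psi_0,\Psi)+\B(\Phi)=(2\l+o(1))\e$, while $\|\Psi\|_2^2=\l+o(1)$. Finally, $k=\nu N$ gives $\l^2-\gamma^2=\nu^2(1+N)\e$. By \eqref{HF},
$$t\l'(t)=(2+o(1))\nu^2\e=(2\gamma+o(1))(\l-\gamma).\eqno\qed$$

\subsection{Finitely many nuclei}
Here
$$\mu=\sum\theta_j\delta_{y_j},\qquad\theta_j=\nu_j/\nu,\quad y_j=dz_j,\quad d=kt.$$
We label the nuclei so that $\theta_1$ is the largest weight. Since $V\ge\theta_1V_{y_1}$, we have $N\ge\theta_1\ge1/M$.

\begin{lem}\label{far}
If $d\ge d_0>0$ and $\eta:=(1-\theta_1)/d\to0$, then $\B(\Psi)>0$ for large indices.
\end{lem}

\noindent{\sl Proof.}
Either $d\to\infty$, or $d$ is bounded and $\theta_1\to1$. We apply Lemma \ref{comp} with all the $y_j$ in the first case, and with $y_1$ alone in the second. Part (ii), applied to $\Psi$, shows that $\J\ne\emptyset$. So $N_\infty=\theta_1^\infty$ and $1\in\J$.

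Normalize $\|\Psi\|_{H^{1/2}}=1$. For $j\in\J$, set
$$\Psi_j=P_{y_j}\Psi,\qquad n_j=\|\Psi_j\|_{(y_j)},\qquad Z_j=V-\theta_jV_{y_j},\qquad\Phi=\Psi-\sum_{j\in\J}\Psi_j.$$
If $\J$ has several elements, then $d\to\infty$ and $\eta\asymp1/d$. So $(1-\theta_j)/d\asymp\eta$ for all $j\in\J$, and every integral involving two different $\Psi_j$ is $O(e^{-cd})=O(\eta^2)$. Separating the balls of radius $cd$ about the other nuclei, and using \eqref{Kato} there, we find
$$\|Z_j\Psi_j\|_{H^{-1/2}}+\|r_{y_j}Z_j\Psi_j\|_{H^{-1/2}}\le C\eta n_j.$$
Pairing \eqref{eq} with $V_{y_j}\Psi_j$ gives $(N-\theta_j)n_j^2=\<Z_j\Psi_j,\Psi\>$, hence $|N-\theta_j|n_j\le C\eta$. Now
$$(N-RV)\Phi=Rg,\qquad g=\sum_{j\in\J}\big[(\theta_j-N)V_{y_j}\Psi_j+Z_j\Psi_j\big],\qquad\|g\|_{H^{-1/2}}\le C\eta.$$
By Lemma \ref{comp} (ii), $\|\Phi\|_{H^{1/2}}\le C\eta$, and so $\sum n_j^2\ge c$. Since $N\Phi=R(V\Phi+g)$, \eqref{RBR} gives $\B(\Phi)=O(\eta^2)$.

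We use \eqref{lin} centered at $y_j$, with $c=\l$. As $\<(r_{y_j}-\l)\Psi_j,V_{y_j}\Psi_j\>=0$, we obtain
$$N\B(\Psi_j,\Psi)=\<(r_{y_j}-\l)\Psi_j,Z_j\Psi_j\>+O(\eta^2).$$
Newton's theorem and the identity $2(\l-r)r^{2\l-1}e^{-2r}=(r^{2\l}e^{-2r})'$ show that, for $\Psi_0\in E$,
$$\<(r-\l)\Psi_0,V_b\Psi_0\>=\frac1{2|b|}\int_{r<|b|}|\Psi_0|^2dx.$$
Thus $\re\B(\Psi_j,\Psi)\ge c\eta n_j^2-C\eta^2$, and
$$\B(\Psi)=2\sum_{j\in\J}\re\B(\Psi_j,\Psi)+O(\eta^2)\ge c\eta-C\eta^2>0.\eqno\qed$$

The remaining case rests on a strict form of Theorem B for dilations. The Gaussian representation below is in the spirit of \cite{LS,L}.

\begin{lem}\label{NR}
Let $\mu$ be a probability measure with finitely many atoms, at least two, and no other part. Then $n(s)=N_1(\mu_s)$ has a negative right derivative at $s=1$.
\end{lem}

\noindent{\sl Proof.}
Here $n(s)$ is the norm of the positive scalar operator $K_s=2\sqrt{V_{\mu_s}}G\sqrt{V_{\mu_s}}$. It has the same nonzero spectrum as $2G^{1/2}V_{\mu_s}G^{1/2}$, an average of translates of the hydrogen operator, whose eigenvalues are $1/j$ with multiplicity $j^2$. So ${\rm Tr}K_s^m<\infty$ for even $m\ge4$.

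Both $|x|^{-1}$ and the kernel of $G$ are positive superpositions of Gaussians. Hence ${\rm Tr}K_s^m$ is a positive superposition of the integrals
$$\int_{\R^{3m}}\exp\Big(-\sum u_i|x_i-sa_i|^2-\sum v_i|x_i-x_{i+1}|^2\Big)dx=Ce^{-qs^2},$$
where $x_{m+1}=x_1$, and $C,q\ge0$ do not depend on $s$. Taking $m$-th roots and letting $m\to\infty$, we see that $\log n$ is a convex nonincreasing function of $s^2$.

If the right derivative vanished at $1$, then $n$ would be constant on $[1,\infty)$. But $n(1)>\theta_1$, the largest weight, as shown by the test function $g=V_{y_1}\Psi_0(\cdot-y_1)$. On the other hand, $n(s)\to\theta_1$ as $s\to\infty$ by Lemma \ref{comp} (ii), as in the previous proof. \qed

\medskip\noindent{\sl Proof of Theorem \ref{T3}.}
Suppose that $\l'(t)\le0$ along a sequence with $\min\{t,t^{-1},\nu(1-\theta_1)\}\to0$. Since $\nu t\le Md$, Theorem \ref{T2} excludes $d\to0$. Lemma \ref{far} then excludes $d\to\infty$ and $\theta_1\to1$. So $d\to d_\infty\in(0,\infty)$, and $\mu$ converges to a probability measure $\mu_\infty$ with at least two atoms.

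As $d\le t$, we must have $t\to\infty$ or $\nu\to0$. In both cases $k\to0$, that is, $\l\to1$. Normalize $\|\Psi\|_{H^{1/2}}=1$, and let $\Psi_\infty$ be a weak limit. Then $V\Psi\to g:=V_{\mu_\infty}\Psi_\infty$ in $H^{-1}$, and $g\ne0$ by \eqref{ell}. Moreover $N_\infty\Psi_\infty=R_1g$.

The test functions $V\Psi^*$, with $\Psi^*\in H^{1/2}$ fixed, show that $N_\infty\ge N_1(\mu_\infty)$. Hence equality holds, and $g$ is a maximizer at $s=1$ in
$$n(s)=N_1\big((\mu_\infty)_s\big)=\sup_h\frac{\<h,s(\beta+1)(s^2+p^2)^{-1}h\>}{\int|h|^2/V_{\mu_\infty}}.$$
By \eqref{RBR} and Lemma \ref{NR},
$$N^2\B(\Psi)\to-\frac d{ds}\Big|_{s=1}\<g,s(\beta+1)(s^2+p^2)^{-1}g\>\ge-n'(1+)\int\frac{|g|^2}{V_{\mu_\infty}}dx>0.$$
Together with \eqref{HF}, this contradicts $\l'(t)\le0$. \qed

\begin{rem}
The exact exponent of Theorem \ref{T1} is essential for Theorem \ref{T2}: there the errors are only known to be $o(\D)$, so a weaker lower bound on the deficit would not determine the sign of $\l'$. The assumption $\nu<1$ enters through \eqref{ell} and through $E\subset H^{1/2}$. The critical charge $\nu=1$ is not covered by our argument.
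\end{rem}

\end{document}
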